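\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Determining functionals for the three-dimensional stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

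\begin{document}
\maketitle

\begin{abstract}
A finite set of functionals is determining if its values fix the long-time
behaviour of solutions. For the three-dimensional Navier--Stokes equations such
sets have been available only under additional regularity hypotheses. We show
that a white-in-time force makes these hypotheses unnecessary. On the torus, if
the noise excites the twelve lowest modes, then {\em any single} Fourier mode is
determining in probability for weak solutions of the energy class, at every
viscosity. In a bounded domain with no-slip walls and non-degenerate noise the
same holds for any single Stokes mode.

We also dispense with the usual assumption that the solutions share one
realization of the noise. For two classes of noise on the torus, one of them of
infinite rank, a fixed finite set of modes observed during an arbitrarily short
time determines both the flow and the noise which drives it.
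\end{abstract}

\section{Introduction}
Foias and Prodi \cite{FP} and Ladyzhenskaya \cite{La} discovered that two
viscous planar flows converge to each other as soon as sufficiently many of their
Fourier modes do. Nodal values, volume averages and general linear functionals
were later shown to play the same role, with explicit bounds for their number
\cite{FT,JT,CJT,Ch}. For deterministic parabolic equations with finitely many
equilibria, one generic nonlinear functional is already enough \cite{KKZ}.
\medskip\par
We study this question for the equations
\begin{equation}\label{nse}
du+\big((u\cdot\nabla)u-\nu\Delta u+\nabla p\big)\,dt=f\,dt+dW,
\qquad \operatorname{div}u=0,
\end{equation}
in three space dimensions, where $W$ is a Wiener process. The task is to find
linear functionals $l_1,\dots,l_N$, as few as possible, such that for two
solutions $u$ and $v$
\[
\max_j|l_j(u(t)-v(t))|\to0\quad\mbox{implies}\quad u(t)-v(t)\to0
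\qquad (t\to\infty).
\]
\par
For random systems the first results were almost sure statements which required
the functionals to converge exponentially \cite{FL,BF}. Chueshov, Duan and
Schmalfu{\ss} \cite{CDS} removed this requirement by passing to convergence in
probability. They obtained determining functionals for the 2D version of
(\ref{nse}), in a number which grows as $\nu\to0$. These results have two
limitations.

The first is the dimension. The proofs absorb the nonlinear term into the
viscous term on high modes, and in 3D this needs a bound which is not known for
weak solutions. The 3D results therefore assume such a bound \cite{CFMT,HT}, or
impose a condition on the observed data which forces regularity \cite{BP}, or
let the number of modes depend on time and on the solution \cite{CDK}. To our
knowledge no fixed finite determining set was known for weak solutions in 3D
with large data, with or without noise.

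The second is that $u$ and $v$ are driven by the same path of $W$, which an
observer of the flow does not know. The delay embedding theorem for stochastic
systems \cite{SBDH} also takes this path as given. In 2D, E, Mattingly and Sinai
\cite{EMS} recover the flow from the infinite past of the forced modes alone,
but the number of these modes must grow as $\nu\to0$.
\medskip\par
Our main result, Theorem~\ref{main}, removes both limitations. It holds for
every $\nu>0$ and every $f\in V'$, and it states that the following sets are
determining in probability.
\begin{itemize}
\item[(a)] On the torus, if the noise excites the twelve modes with $|k|=1$: any
one Fourier mode.
\item[(b)] In a bounded domain with no-slip walls, if the noise is
non-degenerate: any one Stokes mode.
\item[(c)] On the torus, if the noise acts exactly on the modes with $|k|=1$:
these twelve modes and any one other mode.
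\item[(d)] On the torus, if the noise is spatially homogeneous and acts exactly
on the modes with $|k|>1$: the twelve modes with $|k|=1$.
\end{itemize}
In (c) and (d) the two solutions may be driven by different, arbitrarily coupled
Wiener processes. In all four cases the asymptotic statement comes from an exact
one. Outside a null set of noise paths, two weak solutions whose observations
agree on a time interval coincide on that interval. Thus in (d) twelve scalar
signals determine infinitely many independent Brownian motions. We assume
neither regularity, nor uniqueness, nor an energy inequality, nor adaptedness of
the solutions. This matters because even Leray solutions of the forced equations
can fail to be unique \cite{ABC}.

We do not estimate high modes at all. The time derivative of an observed mode is
a quadratic function of the velocity, and the size of its Brownian fluctuations
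is a new function of the velocity which is again observed. Extracting information
from such fluctuations is the idea behind Norris' lemma \cite{No} and its
infinite-dimensional and pathwise forms \cite{MP,HM,FS}. It is applied to the
linearized 2D equations in \cite{LLL} and to filtering in \cite{CKX}. The new
points here are that one step of this extraction can be carried out in the
energy class, that it can be iterated without ever leaving the class of quadratic
functions, and that for unknown noise the observed functions form a Jordan
algebra which can be identified.
\medskip\par
Section~2 treats an abstract equation with a quadratic nonlinearity and gives two
criteria for a set of functionals to be determining. In Section~3 we verify these
criteria for (\ref{nse}).

\section{Two criteria for determining functionals}
Let $H$ be a real separable Hilbert space with norm $\|\cdot\|$, let $A$ be a
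positive self-adjoint operator in $H$ with compact inverse, and let
$V=D(A^{1/2})$ with $\|u\|_V=\|A^{1/2}u\|$. We write $(\cdot,\cdot)$ both for the
inner product of $H$ and for the duality between $V'$ and $V$. Consider
\begin{equation}\label{abs}
du=F(u)\,dt+dW,\qquad F(u)=f-\nu Au-B(u,u),
\end{equation}
where $\nu>0$, $f\in V'$, and $B:V\times V\to V'$ is a continuous bilinear map
with
\begin{equation}\label{B1}
\|B(u,u)\|_{V'}\le c\,\|u\|^{1/2}\|u\|_V^{3/2}.
\end{equation}
We assume that there is a linear space $\cD\subset D(A)$, dense in $V$, such that
for every $\psi\in\cD$
\begin{equation}\label{B2}
-(B(u,u),\psi)=\tfrac12(T_\psi u,u),\qquad u\in V,
\end{equation}
with a bounded symmetric operator $T_\psi$ in $H$. This operator depends linearly
on $\psi$.

The covariance $Q$ of the noise is a non-negative trace class operator in $H$,
and $H_Q$ denotes the closure of its range. Let $\PP$ be the corresponding Wiener
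measure on $\Om=\{\om\in C(\R;H_Q):\om(0)=0\}$. It is invariant under the shifts
$\theta_t\om=\om(t+\cdot)-\om(t)$.

We single out a set of noise paths by logarithmic averaging, as in the almost
sure central limit theorem \cite{Br}. Let $g$ be a measurable function on an
interval $(0,\tau_0)$ with values in a separable metric space. We say that $g$
has the {\em limit law} $\mu$ if the distribution of $g$ under the normalized
measure $d\tau/\tau$ on $(\eps,\tau_0)$ converges weakly to $\mu$ as $\eps\to0$.
This does not depend on $\tau_0$. Since it is a form of convergence in
distribution, the continuous mapping theorem and Slutsky's lemma apply. We call
$g$ {\em negligible} if its limit law is the point mass at zero. For $g\ge0$,
\begin{equation}\label{leb}
\lim_{\lambda\to0}\frac1\lambda\int_0^\lambda g\,d\tau=0
\quad\mbox{implies that $g$ is negligible,}
\end{equation}
because $\int_{\lambda/2}^\lambda g\,d\tau/\tau\le2\lambda^{-1}\int_0^\lambda g\,d\tau$.

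A path $\om$ is called {\em typical} if for almost every $t$ the function
\[
\zeta_t(\tau)=\tau^{-1/2}\big(\om(t+\tau)-\om(t)\big)
\]
has the Gaussian limit law $N(0,Q)$. For fixed $t$ the process
$s\mapsto\zeta_t(e^{-s})$ is stationary and Gaussian with covariance
$e^{-|s-s'|/2}Q$, hence ergodic. By the theorems of Birkhoff and Fubini the
typical paths form a Borel set $\Om_0$ with $\PP(\Om_0)=1$.

Below, $I$ is a compact interval of positive length, and
\[
\cX(I)=C(I;V')\cap L^\infty(I;H)\cap L^2(I;V)
\]
is the energy class. Its elements are weakly continuous in $H$. A function
$u\in\cX(I)$ is a {\em weak solution driven by} $\om$ if $u-\om$ is absolutely
continuous in $V'$ with derivative $F(u)$. By (\ref{B1}) we have
$F(u)\in L^{4/3}(I;V')$. An equivalent condition is that for all $\psi\in\cD$, in
the sense of distributions,
\begin{equation}\label{weak}
\frac{d}{dt}(u-\om,\psi)=(f,\psi)-\nu(u,A\psi)+\tfrac12(T_\psi u,u).
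\end{equation}

A {\em random solution} is a pair $(u,W)$ of random variables on some probability
space, with values in $C(\R_+;V')$ and in $\Om$, such that $W$ has the law $\PP$
and, almost surely, $u$ is a weak solution driven by $W$ on every
$I\subset\R_+$. It is {\em dissipative} if the random variables
\[
\cE_t(u)=\sup_{[t,t+1]}\|u\|^2+\int_t^{t+1}\|u\|_V^2\,ds,\qquad t\ge0,
\]
are bounded in probability, uniformly in $t$.

Let $\cL=\{l_1,\dots,l_N\}$, where $l_j=(\cdot,\phi_j)$ and $\phi_j\in\cD$. We
write $E$ for the span of the $\phi_j$, and for $w=u-v$ we put
\[
\alpha_t=\int_t^{t+1}\max_j|l_j(w)|^2\,ds,\qquad
\beta_t=\int_t^{t+1}\|w\|^2\,ds+\sup_{[t,t+1]}\|w\|_{V'}.
\]

\begin{definition}\label{det}
The set $\cL$ is determining in probability for unknown noise if, for any two
dissipative random solutions $(u,W)$ and $(v,W')$ on one probability space,
$\alpha_t\to0$ in probability as $t\to\infty$ implies $\beta_t\to0$ in
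probability. It is determining in probability for common noise if this holds
whenever $W=W'$.
\end{definition}

The hypothesis $\alpha_t\to0$ is the one introduced in \cite{CDS}. The conclusion
there is that $\|w(t)\|\to0$ in probability. As
$\|w\|^2\le\|w\|_{V'}\|w\|_V$, this follows from ours whenever $\|w(t)\|_V$ is
bounded in probability, for instance for stationary solutions. For general weak
solutions we obtain strong convergence only after integration in time.

\begin{definition}\label{sep}
The set $\cL$ is separating for unknown noise if the following holds for every
$I$ and all $\om,\om'\in\Om_0$: if $u$ and $v$ are weak solutions on $I$ driven
by $\om$ and $\om'$, and $l_j(u)=l_j(v)$ on $I$ for all $j$, then $u=v$ on $I$.
It is separating for common noise if this holds whenever $\om=\om'$.
\end{definition}

\begin{lemma}\label{comp}
If $\cL$ is separating for common (unknown) noise, then it is determining in
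probability for common (unknown) noise.
\end{lemma}
\begin{proof}
Let $K\subset\Om_0$ be compact and let $\kappa>0$. Consider all pairs $(u,\om)$
where $\om\in K$ and $u$ is a weak solution on $[0,1]$ driven by $\om$ with
$\cE_0(u)\le\kappa$. The functions $u-\om$ are bounded in $W^{1,4/3}(0,1;V')$. So
the functions $u$ are equicontinuous in $V'$, and they are bounded in $H$. By the
Arzel\`a--Ascoli theorem they are precompact in $C([0,1];V')$, and by the
inequality $\|u\|^2\le\|u\|_{V'}\|u\|_V$ also in $L^2(0,1;H)$. Both (\ref{weak})
and the bound $\cE_0\le\kappa$ pass to the limit. Hence our pairs form a compact
set for these topologies.

Let $\Sigma$ be the compact set of quadruples $(u,\om,v,\om')$ formed by two such
pairs, with $\om=\om'$ in the case of common noise. The functions $\alpha_0$ and
$\beta_0$ are continuous on $\Sigma$, and $\alpha_0=0$ implies $\beta_0=0$. So for
every $\eps>0$ there is $\delta>0$ such that $\alpha_0<\delta$ implies
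$\beta_0<\eps$ on $\Sigma$.

Now take two dissipative random solutions and $\eta>0$. Choose $K$ with
$\PP(K)>1-\eta$, and $\kappa$ such that each of the events $\cE_t(u)>\kappa$ and
$\cE_t(v)>\kappa$ has probability less than $\eta$ for all $t$. Then
$(u(t+\cdot),\theta_tW,v(t+\cdot),\theta_tW')$ belongs to $\Sigma$ with
probability at least $1-4\eta$. Therefore
\[
{\rm Prob}(\beta_t\ge\eps)\le4\eta+{\rm Prob}(\alpha_t\ge\delta).
\]
Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{coro}\label{filter}
Let $\cL$ be separating for unknown noise and let $I\subset\R_+$. There is a
Borel map $\Phi:C(I;\R^N)\to C(I;V')$ such that every random solution satisfies
\[
u|_I=\Phi\big(l_1(u)|_I,\dots,l_N(u)|_I\big)\quad\mbox{almost surely.}
\]
The increments of $W$ on $I$ are Borel functions of the same data.
\end{coro}
\begin{proof}
Take compact sets $K_1\subset K_2\subset\dots\subset\Om_0$ with $\PP(K_n)\to1$.
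Let $U_n$ be the set of weak solutions on $I$ driven by paths in $K_n$ with
$\sup_I\|u\|^2+\int_I\|u\|_V^2\le n$. As above, $U_n$ is compact in $C(I;V')$.
The observation map is continuous and injective on $\bigcup_nU_n$, so its inverse
is continuous on the compact image of each $U_n$. Extend this inverse by zero.
The increments of $W$ are then given by (\ref{abs}).
\end{proof}

The next lemma replaces It\^o's formula, which is not available for quadratic
functions of a weak solution.

\begin{lemma}\label{key}
Let $\om\in\Om_0$ and $u,v\in\cX(I)$, and assume that $u-\om$ and $v-\om$ belong
to $W^{1,1}(I;V')$. Let $G$ be a continuous polynomial of degree at most two on
$H\times H$, with partial gradients $\nabla_1G$ and $\nabla_2G$, and put
$g(t)=G(u(t),v(t))$. Then for almost every $t\in I$ the function
$\tau\mapsto\tau^{-1/2}(g(t+\tau)-g(t))$ has a centred Gaussian limit law with
variance
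\begin{equation}\label{var}
\big\|Q^{1/2}(\nabla_1G+\nabla_2G)(u(t),v(t))\big\|^2 .
\end{equation}
In particular, (\ref{var}) is determined almost everywhere by the class of $g$
modulo null sets, and it vanishes almost everywhere if $g$ is almost everywhere
constant.
\end{lemma}
\begin{proof}
For almost every $t$ the function $\zeta=\zeta_t$ has the limit law $N(0,Q)$,
$u(t)\in V$, and $t$ is a Lebesgue point of $u$ in $V$ and of $(u-\om)'$ in $V'$.
Fix such a $t$ and write
\[
\delta u(\tau)=u(t+\tau)-u(t)=\tau^{1/2}\big(\zeta(\tau)+r(\tau)\big).
\]
We claim that $r$ is negligible in $H$. Since $\tau^{1/2}r$ is the increment of
$u-\om$, we have $\|r\|_{V'}\le C\tau^{1/2}$. Let $\pi_n$ be the orthogonal
projection onto the first $n$ eigenvectors of $A$. For almost every $\tau$,
\begin{align*}
\|r\|^2&=\tau^{-1/2}(r,\delta u)-(r,\pi_n\zeta)-(r,\zeta-\pi_n\zeta)\\
&\le C\|\delta u\|_V+C\tau^{1/2}\|\pi_n\zeta\|_V
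+\tfrac12\|r\|^2+\tfrac12\|\zeta-\pi_n\zeta\|^2 .
\end{align*}
The term $\|\delta u\|_V$ is negligible by (\ref{leb}). The term
$\tau^{1/2}\|\pi_n\zeta\|_V$ is negligible because $\zeta$ has a limit law. The
limit law of $\|\zeta-\pi_n\zeta\|^2$ has mean
$\operatorname{tr}Q-\operatorname{tr}(\pi_nQ)$, which tends to zero as
$n\to\infty$. This proves the claim.

The same holds for $v$, with a negligible remainder $\tilde r$. By Taylor's
formula
\begin{align*}
\tau^{-1/2}(g(t+\tau)-g(t))&=(\nabla_1G,\zeta+r)+(\nabla_2G,\zeta+\tilde r)\\
&\quad+\tau^{1/2}\,O\big(\|\zeta+r\|^2+\|\zeta+\tilde r\|^2\big).
\end{align*}
The right-hand side differs from $(\nabla_1G+\nabla_2G,\zeta)$ by a negligible
function, and the assertion follows.
\end{proof}

Our first criterion involves closed subspaces $\cN\subset H$ with the property
\begin{equation}\label{inv}
T_\psi h\in\cN\quad\mbox{for all } h\in H_Q.
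\end{equation}

\begin{theorem}\label{t1}
{\rm (i)} Suppose that $H$ is the only closed subspace $\cN\supset E$ for which
(\ref{inv}) holds for all $\psi\in\cN\cap\cD$. Then $\cL$ is separating, and
determining in probability, for common noise.

{\rm (ii)} Suppose that $H_Q\subset E$, and that $H$ is the only closed subspace
$\cN\supset E$ for which (\ref{inv}) holds for all $\psi\in\cN\cap\cD$ orthogonal
to $H_Q$. Then $\cL$ is separating, and determining in probability, for unknown
noise.
\end{theorem}
\begin{proof}
By Lemma~\ref{comp} it suffices to prove separation. Let $u,v,\om,\om'$ be as in
Definition~\ref{sep}, let $w=u-v$, and define the closed subspace
\[
\cN=\{\psi\in H:(w(t),\psi)=0\mbox{ for all }t\in I\}\supset E .
\]
We must show that $\cN=H$.

1) Let $\om=\om'$ and $\psi\in\cN\cap\cD$. Subtracting the identities
(\ref{weak}) for $u$ and $v$, we find that
\begin{equation}\label{G}
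G(u,v):=-\nu(u-v,A\psi)+\tfrac12(T_\psi u,u)-\tfrac12(T_\psi v,v)=0
\end{equation}
almost everywhere on $I$. Here $\nabla_1G+\nabla_2G=T_\psi(u-v)$, so
Lemma~\ref{key} gives $Q^{1/2}T_\psi w(t)=0$ for almost every $t$. By weak
continuity $(w(t),T_\psi h)=0$ for all $t\in I$ and $h\in H_Q$. This is
(\ref{inv}), and (i) follows.

2) In case (ii) let $P$ be the orthogonal projection onto $H_Q$. It extends to
$V'$ because $H_Q$ is a finite-dimensional subspace of $V$. Since $Pu=Pv$ on $I$,
the function
\[
\om'-\om=P(u-\om)-P(v-\om')
\]
is absolutely continuous on $I$. Hence $v-\om\in W^{1,1}(I;V')$, and
Lemma~\ref{key} applies to $u$ and $v$ with the single path $\om$. If
$\psi\in\cN\cap\cD$ is orthogonal to $H_Q$, then the noise does not enter
(\ref{weak}). So (\ref{G}) holds again, and we conclude as in step 1.
\end{proof}

Part (ii) requires all forced modes to be observed. Our second criterion covers
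the opposite situation, in which none of them is. It rests on the following fact,
which belongs to the theory of irreducible Jordan algebras of operators
\cite{St}. We include a direct proof.

\begin{lemma}\label{jordan}
Let $Y$ be a real separable Hilbert space of infinite dimension. Let $\cJ$ be a
norm-closed linear space of compact symmetric operators in $Y$ such that
$a^2\in\cJ$ for all $a\in\cJ$. If only scalar operators commute with all of
$\cJ$, then $\cJ$ contains every compact symmetric operator.
\end{lemma}
\begin{proof}
The space $\cJ$ is closed under $a\circ b=ab+ba$. By the identity
\begin{equation}\label{triple}
2aba=a\circ(a\circ b)-a^2\circ b
\end{equation}
it contains $aba$, and hence $abc+cba$, for $a,b,c\in\cJ$. It also contains the
spectral projections of its elements for non-zero eigenvalues, since these are
norm limits of polynomials without constant term. All projections in $\cJ$ have
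finite rank. A minimal non-zero projection $p\in\cJ$ therefore satisfies
$p\cJ p=\R p$.

Let $\{p_i\}$ be a maximal family of mutually orthogonal minimal projections in
$\cJ$, and let $q=1-\sum_ip_i$. For $a\in\cJ$ and $s_n=\sum_{i\le n}p_i$ the
operators $(1-s_n)a(1-s_n)$ lie in $\cJ$, and they converge in norm to $qaq$. By
maximality $qaq=0$. Applying this to $a^2$ gives $aq=0$. So $q$ commutes with
$\cJ$, and as $\cJ\ne\{0\}$ we get $q=0$. In particular the family is infinite.

Put $J_{ij}=p_i\cJ p_j$. If $i\ne j$ and $x\in J_{ij}$, then $x+x^*\in\cJ$, and so
$xx^*\in\R p_i$ and $x^*x\in\R p_j$. If $i,j,k$ are distinct, $x\in J_{ij}$ and
$y\in J_{jk}$, then
\begin{equation}\label{prod}
xy=p_i\big[(x+x^*)\circ(y+y^*)\big]p_k\in J_{ik},
\end{equation}
and $xy\ne0$ when $x,y\ne0$. Thus $J_{ij}\ne\{0\}$ defines an equivalence
relation on the indices. The sum of the $p_i$ over one class commutes with $\cJ$.
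Hence all $J_{ij}$ are non-zero.

Let $x\in J_{1i_1}J_{i_1i_2}\cdots J_{i_m2}$. Choose an index $l$ which does not
occur here, and $z\in J_{l1}$ with $z^*z=p_1$. Repeated use of (\ref{prod}) and of
$J_{ii}=\R p_i$ gives $zx\in J_{l2}$, and then $x=z^*(zx)\in J_{12}$. Since
$\sum_ip_i=1$ and $J_{12}$ is finite-dimensional, it follows that
$p_1ap_2\in J_{12}$ for every $a$ in the unital algebra generated by $\cJ$. By
von Neumann's bicommutant theorem this algebra is strongly dense in the bounded
operators. So $J_{12}$ contains an operator $x$ of rank one, and
$xx^*\in\R p_1$ shows that $p_1$ has rank one. The same is true of every $p_i$.
As all $J_{ij}$ are non-zero, $\cJ$ contains all symmetric matrices with finitely
many non-zero entries in the corresponding orthonormal basis.
\end{proof}

For $\phi\in E$ let $M_\phi$ be the restriction of $Q^{1/2}T_\phi Q^{1/2}$ to
$H_Q$.

\begin{theorem}\label{t2}
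Let $\dim H_Q=\infty$, $E\subset\ker Q$ and $AE\subset E$. Assume that
\begin{itemize}
\item[{\rm (i)}] if $y\in H$ and $Q^{1/2}T_\phi y=0$ for all $\phi\in E$, then
$y=0$;
\item[{\rm (ii)}] only scalar operators in $H_Q$ commute with all $M_\phi$,
$\phi\in E$.
\end{itemize}
Then $\cL$ is separating, and determining in probability, for unknown noise.
\end{theorem}
\begin{proof}
Let $u,v,\om,\om'$ be as in Definition~\ref{sep}.

1) Let $\cO$ be the linear space of all bounded symmetric operators $T$ in $H$
such that $(Tu,u)=(Tv,v)$ almost everywhere on $I$. For $\phi\in E$ the noise
does not enter (\ref{weak}), and $(u,A\phi)=(v,A\phi)$. Hence $T_\phi\in\cO$.

Let $T\in\cO$. Apply Lemma~\ref{key} to the polynomial $\frac12(Tx,x)$ of one
variable, once along $u$ with the path $\om$ and once along $v$ with the path
$\om'$. The two scalar functions agree almost everywhere, and so do the
variances: $\|Q^{1/2}Tu\|^2=\|Q^{1/2}Tv\|^2$. Thus $TQT\in\cO$. By polarization,
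and by (\ref{triple}) for the associative product $(T,T')\mapsto TQT'$, we get
\begin{equation}\label{TQT}
T'QTQT'\in\cO\quad\mbox{for all } T,T'\in\cO .
\end{equation}

2) Let $\cJ$ be the norm closure of the set of operators
$Q^{1/2}TQ^{1/2}|_{H_Q}$ with $T\in\cO$. It consists of compact symmetric
operators, it is closed under squaring, and it contains every $M_\phi$. By (ii)
and Lemma~\ref{jordan} it contains all compact symmetric operators in $H_Q$.

Taking $T'=T_\phi$ in (\ref{TQT}), we obtain
\[
(MQ^{1/2}T_\phi u,\,Q^{1/2}T_\phi u)=(MQ^{1/2}T_\phi v,\,Q^{1/2}T_\phi v)
\]
for $M=Q^{1/2}TQ^{1/2}$, $T\in\cO$. Both sides are continuous in $t$, because
$Q^{1/2}$ is compact. So the identity holds for all $t\in I$, and then for all
$M\in\cJ$. For $M=h\otimes h$ it reads
\[
\big(Q^{1/2}T_\phi(u-v),h\big)\,\big(Q^{1/2}T_\phi(u+v),h\big)=0,
\qquad \phi\in E,\ h\in H_Q .
\]
For fixed $t$ both factors are bilinear forms in $(\phi,h)$, so one of them
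vanishes identically. By (i), $v(t)=u(t)$ or $v(t)=-u(t)$ for each $t\in I$.

3) Suppose that $u(t_0)\ne v(t_0)$. By continuity, $v=-u$ and $u\ne0$ on some
interval $I'\subset I$ of positive length. For $\phi\in E$ the equality
$(u,\phi)=(v,\phi)$ then gives $(u,\phi)=0$ on $I'$. By (\ref{weak}),
$(T_\phi u,u)=-2(f,\phi)$ is almost everywhere constant on $I'$. Lemma~\ref{key}
gives $Q^{1/2}T_\phi u=0$ on $I'$ for all $\phi\in E$, and so $u=0$ there by (i).
This contradiction proves separation. It remains to apply Lemma~\ref{comp}.
\end{proof}

\section{Application to the 3D stochastic Navier--Stokes equations}
We consider (\ref{nse}) in two settings. In the first, $D=\T^3=(\R/2\pi\Z)^3$ and
all fields have zero mean. In the second, $D\subset\R^3$ is a bounded connected
domain with $C^\infty$ boundary and $u|_{\partial D}=0$. As usual, $H$ and $V$ are
the closures in $L^2$ and in $H^1$ of the smooth divergence-free fields with zero
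mean, respectively with compact support in $D$. Let $\Pi$ be the orthogonal
projection of $L^2$ onto $H$, let $A$ be the Stokes operator, and let
$(B(u,v),\psi)=\int(u\cdot\nabla)v\cdot\psi\,dx$. Then (\ref{B1}) follows from
Ladyzhenskaya's inequality. An integration by parts gives (\ref{B2}) with
$\cD=V\cap C^\infty(\overline D)$ and
\[
T_\psi h=\Pi\big[(S\psi)h\big],\qquad S\psi=\nabla\psi+(\nabla\psi)^T .
\]
We extend $T_\psi h$ bilinearly to complex fields. The dot product in $\C^3$ is
also bilinear.

Dissipative random solutions exist for all initial data in $H$. Indeed, the
martingale solutions of \cite{FG} are limits of Galerkin approximations, and the
energy estimate for these gives $\sup_t\mathbb{E}\,\cE_t(u)<\infty$. The
construction can be carried out for two initial conditions at once, with one
Wiener process.

We begin with the torus. For $k\in\Z^3\setminus\{0\}$ let
\[
X_k=\{ae^{ik\cdot x}:a\in\C^3,\ a\cdot k=0\},
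\]
and identify an element of $X_k$ with its amplitude $a$. For $\rho\ge0$ let
$E_\rho$ be the space of real fields in $\bigoplus_{0<|k|\le\rho}X_k$, and let
$P_\rho$ be the orthogonal projection onto it. Thus $E_0=\{0\}$ and
$\dim E_1=12$.

We need a formula for the interaction of three modes; computations of this kind
go back at least to \cite{Ro} in the stochastic setting. Let $k_1+k_2+k_3=0$ with
$k_1\times k_2\ne0$. If $\psi\in X_{k_1}$ and $h\in X_{k_2}$ have amplitudes $a_1$
and $a_2$, then $T_\psi h\in X_{k_1+k_2}$. Its amplitude $b$ is characterized by
$b\cdot a_3=i\sigma(a_1,a_2,a_3)$ for all $a_3$ with $a_3\cdot k_3=0$, where
\[
\sigma(a_1,a_2,a_3)=(a_1\cdot a_2)(k_1\cdot a_3)+(a_1\cdot a_3)(k_1\cdot a_2).
\]
Put $c=|k_1\times k_2|$ and $n=c^{-1}k_1\times k_2$, and write
$a_m=\xi_mn+\eta_m\,n\times k_m$ for $m=1,2,3$. Then $k_1\cdot a_3=c\eta_3$,
$k_1\cdot a_2=-c\eta_2$ and $a_1\cdot a_m=\xi_1\xi_m+\eta_1\eta_m\,k_1\cdot k_m$.
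Since $k_1\cdot(k_2-k_3)=|k_3|^2-|k_2|^2$, we obtain
\begin{equation}\label{triad}
\sigma=c\,\Big[\xi_1(\xi_2\eta_3-\eta_2\xi_3)
+\big(|k_3|^2-|k_2|^2\big)\,\eta_1\eta_2\eta_3\Big].
\end{equation}
In particular,
\begin{equation}\label{nondeg}
\mbox{if $a_1\cdot(k_1\times k_2)\ne0$, then the bilinear form
$\sigma(a_1,\cdot,\cdot)$ is non-degenerate.}
\end{equation}

Let $Z_\rho=\{k\in\Z^3:|k|>\rho\}$. Call $k,k+j\in Z_\rho$ {\em adjacent} if
$|j|=1$ and $k\times j\ne0$. This makes $Z_\rho$ a connected graph. Indeed, from
any vertex, steps which increase $|k|$ lead to a vertex whose three coordinates
exceed $\rho$ in modulus; only the first step may have to be chosen transversal
to a coordinate axis. Two such vertices are joined by changing one coordinate at
a time.

\begin{lemma}\label{irr}
Let $\rho\ge0$, and let $\mathcal{T}$ be the algebraic direct sum of the spaces
$X_k$, $k\in Z_\rho$. Every non-zero complex subspace of $\mathcal{T}$ which is
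invariant under the operators
\[
\Lambda_h\psi=(1-P_\rho)T_\psi h,\qquad h\in X_j,\quad|j|=1,
\]
is equal to $\mathcal{T}$.
\end{lemma}
\begin{proof}
1) For $h\in X_j$ the operator $\Lambda_h$ maps $X_k$ into $X_{k+j}$, and it
annihilates $X_k$ if $k+j\notin Z_\rho$. Let $\psi\in X_k$ have the amplitude
$a\ne0$. If $k+j\in Z_\rho$ and $a\cdot(k\times j)\ne0$, then (\ref{nondeg})
gives
\begin{equation}\label{onto}
\{\Lambda_h\psi:h\in X_j\}=X_{k+j}.
\end{equation}
Such a $j$ exists. Indeed, the vectors $k\times j$, $|j|=1$, span the plane
orthogonal to $k$, and the sign of $j$ can be chosen so that $|k+j|>|k|$. Once a
whole space $X_m$ has been reached, (\ref{onto}) with a suitable element of $X_m$
yields the whole space at any adjacent vertex. By connectedness, for each
$k'\in Z_\rho$ every element of $X_{k'}$ is the image of $\psi$ under a product of
operators $\Lambda_h$. This product shifts all frequencies by $k'-k$.

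2) In the invariant subspace choose $\psi\ne0$ with the least number of
frequencies. Suppose that it has two distinct frequencies $k$ and $k'$. Let $z$ be
the largest non-negative integer multiple of $k'-k$ with $|z|\le\rho$, so that
$z+k'-k\in Z_\rho$. By step 1, some product of the $\Lambda_h$ sends the
$k'$-component of $\psi$ to a non-zero element of $X_{z+k'-k}$. It shifts
frequencies by $z-k$, so it annihilates the $k$-component. The image of $\psi$ is
then non-zero and has fewer frequencies, which is impossible. Hence $\psi$ lies
in a single $X_k$, and step 1 completes the proof.
\end{proof}

\begin{lemma}\label{comm}
Let $D=\T^3$. Assume that $Q$ commutes with translations and that $\ker Q=E_1$.
Then conditions {\rm (i)} and {\rm (ii)} of Theorem~\ref{t2} hold for $E=E_1$.
\end{lemma}
\begin{proof}
We complexify, so that $\phi$ may be taken in any $X_j$ with $|j|=1$. The operator
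$Q$ preserves each $X_k$ and is invertible on it for $k\in Z_1$.

1) Suppose that $Q^{1/2}T_\phi y=0$ for all such $\phi$. Given $k\ne0$, choose $j$
with $|j|=1$, $k\times j\ne0$ and $k\cdot j\ge0$. Then $k+j\in Z_1$. For
$\phi\in X_j$ the component of $T_\phi y$ in $X_{k+j}$ is $T_\phi y_k$, where
$y_k$ is the component of $y$ in $X_k$. So $T_\phi y_k=0$. Taking $\phi$ with
amplitude $j\times k$, we get $y_k=0$ from (\ref{nondeg}). This proves (i).

2) Let $p$ be an orthogonal projection in $H_Q$ which commutes with translations
and with all $M_\phi$. We show that $p=0$ or $p=1$. The subspaces
\[
Y_k=Q^{1/2}pX_k,\qquad Y_k'=Q^{1/2}(1-p)X_k,\qquad k\in Z_1,
\]
are complementary in $X_k$. Let $k$ and $k+j$ be adjacent, and apply
(\ref{triad}) with $k_1=j$, $k_2=k$ and $k_3=-k-j$. The number
$|k_3|^2-|k_2|^2=2k\cdot j+1$ is odd, hence not zero. Since $M_\phi$ commutes with
$p$ for all $\phi\in X_j$, both forms
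\[
\xi_2\eta_3-\eta_2\xi_3\qquad\mbox{and}\qquad\eta_2\eta_3
\]
vanish on $Y_k\times\overline{Y'_{k+j}}$ and on $Y_k'\times\overline{Y_{k+j}}$,
where the bar denotes complex conjugation. The first form is non-degenerate, so
\[
\dim Y_k+\dim Y'_{k+j}\le2,\qquad\dim Y_k'+\dim Y_{k+j}\le2 .
\]
The four dimensions add up to four, and therefore $\dim Y_k=\dim Y_{k+j}$. If both
forms vanish on a pair of non-zero vectors, then these vectors have proportional
coordinates $(\xi,\eta)$, and so $\eta_2=\eta_3=0$. Thus $\dim Y_k=1$ would force
$Y_k=\C n=Y_k'$, which is absurd. Since $Z_1$ is connected, $\dim Y_k$ is
identically $0$ or identically $2$, as claimed.

By the spectral theorem, every self-adjoint operator which commutes with
translations and with all $M_\phi$ is scalar.

3) Let $C$ be any bounded operator commuting with all $M_\phi$. Then $C^*$ has the
same property. Let $(U_y\psi)(x)=\psi(x-y)$. Since
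$U_yM_\phi U_{-y}=M_{U_y\phi}$, the operators
\[
C_m=(2\pi)^{-3}\int_{\T^3}e^{im\cdot y}\,U_yCU_{-y}\,dy,\qquad m\in\Z^3,
\]
also commute with all $M_\phi$. The operator $C_m$ consists of the blocks of $C$
which map $X_k$ to $X_{k+m}$. So $C_m^*C_m$ commutes with translations, and it is
scalar by step 2. If $m\ne0$, there is $k\in Z_1$ with $k+m\notin Z_1$, and $C_m$
annihilates $X_k$. Hence $C_m=0$. Thus $C=C_0$ commutes with translations. Step 2,
applied to $C+C^*$ and $i(C-C^*)$, shows that $C$ is scalar.
\end{proof}

In a bounded domain there is an additional difficulty. In general $T_\phi h$ does
not vanish on the wall, so it cannot be used as a test function in (\ref{weak}).
We construct enough fields $h$ for which it has compact support. The dimension
count used for this is the classical proof of Ore's condition; compare the
algebraic solution of underdetermined systems in \cite[2.3.8]{Gr}.

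\begin{lemma}\label{wall}
Let $D$ be a bounded domain, and let $\phi\in\cD$ be non-zero and real analytic
in $D$. Let $\cN\ni\phi$ be a closed subspace of $H$ such that $T_\psi h\in\cN$
for all $\psi\in\cN\cap\cD$ and $h\in H$. Then $\cN=H$.
\end{lemma}
\begin{proof}
1) The matrix $S=S\phi$ is analytic and symmetric. It is not identically zero,
because $\int|S|^2=2\int|\nabla\phi|^2$. Choose $x_0$ and $z$ with
$z\cdot S(x_0)z\ne0$, and a unit vector $e$ orthogonal to $z$. Since
$z=\xi\times e$ for some $\xi$, the analytic function
\[
q(x,\xi)=(\xi\times e)\cdot S(x)(\xi\times e)
\]
is not identically zero on $D\times\R^3$.

Consider the scalar second order operator
$Lg=\operatorname{div}\big(S(\nabla g\times e)\big)$. We claim that there are
scalar differential operators $R\ne0$ and $R_1$, with coefficients analytic in
$D$, such that
\begin{equation}\label{ore}
LR=\Delta R_1 .
\end{equation}
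In terms of formal adjoints this reads $R^*L^*=R_1^*\Delta$. If $R^*$ and $R_1^*$
are sought with order at most $m_0$, it is a homogeneous linear algebraic system
of $\binom{m_0+5}{3}$ equations for their $2\binom{m_0+3}{3}$ coefficients. Its
entries lie in the ring of real analytic functions on $D$, which is an integral
domain. For large $m_0$ there are more unknowns than equations. So the system has
a non-trivial solution in the field of fractions, and we clear denominators. Here
$R\ne0$, since $\Delta R_1=0$ implies $R_1=0$.

Let $m$ be the order of $R$. By (\ref{ore}) the order of $R_1$ is at most $m$. Let
$r(x,\xi)\not\equiv0$ and $r_1(x,\xi)$ be the polynomials obtained from the terms
of order $m$ in $R$ and $R_1$ by replacing $\partial$ with $\xi$.

2) For complex-valued $g\in C_c^\infty(D)$ put
\[
h=\nabla(Rg)\times e,\qquad\psi=Sh-\nabla(R_1g).
\]
Both fields are smooth and compactly supported. Both are divergence-free, the
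second by (\ref{ore}). Hence $\psi=T_\phi h$, and the real and imaginary parts of
$\psi$ belong to $\cN\cap\cD$. So every $w\in H$ orthogonal to $\cN$ satisfies
\begin{equation}\label{orth}
\int_Dw\cdot(S\psi)h'\,dx=0\quad\mbox{for all complex } h'\in H+iH.
\end{equation}

3) Fix $\xi\in\R^3$ and $g_0\in C_c^\infty(D)$, and take
$g=g_0e^{i\lambda\xi\cdot x}$. As $\lambda\to\infty$ we have, uniformly on $D$,
\[
S\psi=(i\lambda)^{m+2}e^{i\lambda\xi\cdot x}
\big[g_0\,(b\otimes\xi+\xi\otimes b)+O(\lambda^{-1})\big],\qquad
b=r\,S(\xi\times e)-r_1\xi ,
\]
and $S\psi$ vanishes outside the support of $g_0$. Choose $g_1\in C_c^\infty(D)$
equal to one near this support, and let
$h'=i\lambda^{-1}\nabla(g_1e^{-i\lambda\xi\cdot x})\times e$. On the support of
$g_0$ we have $h'=(\xi\times e)e^{-i\lambda\xi\cdot x}$. Divide (\ref{orth}) by
$(i\lambda)^{m+2}$ and let $\lambda\to\infty$. Since $\xi\cdot(\xi\times e)=0$, we
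obtain
\[
\int_Dg_0\,(w\cdot\xi)\,r(x,\xi)\,q(x,\xi)\,dx=0 .
\]
The analytic function $rq$ is not identically zero. So for every $\xi$ in some
open set the analytic function $x\mapsto r(x,\xi)q(x,\xi)$ is non-zero almost
everywhere. As $g_0$ is arbitrary, $w\cdot\xi=0$ almost everywhere for these
$\xi$. Three linearly independent choices of $\xi$ give $w=0$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\nu>0$ and $f\in V'$ be arbitrary, and let $\operatorname{tr}Q<\infty$. In
each of the following two cases the single functional $(\cdot,\phi)$ is
separating, and determining in probability, for the 3D equations (\ref{nse}) with
common noise.
\begin{itemize}
\item[{\rm (a)}] $D=\T^3$, $E_1\subset H_Q$, and $\phi\in H$ is any non-zero
trigonometric polynomial.
\item[{\rm (b)}] $D$ is a bounded domain, $\ker Q=\{0\}$, and $\phi$ is any
non-zero element of $\cD$ which is real analytic in $D$, for example any Stokes
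eigenfunction.
\end{itemize}
In each of the following two cases the functionals given by a basis of $E$ are
separating, and determining in probability, for unknown noise.
\begin{itemize}
\item[{\rm (c)}] $D=\T^3$, $E_1\subset H_Q\subset E_\rho$ for some $\rho\ge1$, and
$E=E_\rho+\R\phi$, where $\phi\in H$ is any trigonometric polynomial not in
$E_\rho$. For $\rho=1$ these are thirteen functionals.
\item[{\rm (d)}] $D=\T^3$, $Q$ commutes with translations, $\ker Q=E_1$, and
$E=E_1$. These are twelve functionals.
\end{itemize}
In cases {\rm (c)} and {\rm (d)}, on every time interval the flow and the
increments of the noise are almost surely Borel functions of the observations on
that interval.
\end{theorem}
\begin{proof}
(a) Let $\cN$ be as in Theorem~\ref{t1}(i). The trigonometric polynomials in
$\cN+i\cN$ form a space which contains $\phi$ and is invariant under the operators
$\Lambda_h$ of Lemma~\ref{irr} with $\rho=0$. So it contains every $X_k$, and
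$\cN=H$.

(b) Here $H_Q=H$, and we combine Lemma~\ref{wall} with Theorem~\ref{t1}(i). A
Stokes eigenfunction with eigenvalue $\lambda$ is smooth up to the boundary. It is
analytic in $D$, because its pressure is harmonic and so
$\Delta(\Delta+\lambda)\phi=0$.

(c) Let $\cN$ be as in Theorem~\ref{t1}(ii), and let $\mathcal{T}$ be as in
Lemma~\ref{irr}. The elements of $\mathcal{T}$ are orthogonal to $H_Q$, and
$E_\rho\subset\cN$. Hence $(\cN+i\cN)\cap\mathcal{T}$ is invariant under the
operators $\Lambda_h$. It contains $(1-P_\rho)\phi\ne0$, so it equals
$\mathcal{T}$. Therefore $\cN=H$.

(d) We have $AE_1=E_1$ and $\dim H_Q=\infty$, so the assertion follows from
Lemma~\ref{comm} and Theorem~\ref{t2}.

The last statement is Corollary~\ref{filter}.
\end{proof}

\begin{remark}
{\rm The set $\Om_0$ depends only on $Q$. So one null set serves for all
viscosities, forces and weak solutions. In cases (a) and (b), if two weak
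solutions with the same typical noise path branch from the same initial state,
then every admissible functional detects the branching on every interval on which
they differ. In cases (c) and (d), Corollary~\ref{filter} shows that the law of a
random solution is determined by the law of a process in a finite-dimensional
space. It also shows that the conditional law of $u(t)$, given the observations on
an arbitrarily short preceding interval, is a point mass.}
\end{remark}

\begin{remark}
{\rm The separation property is an effect of the noise. For $Q=0$ and $f=0$ the
shear flow $(e^{-\nu n^2t}\sin nx_2,0,0)$ with large $n$ cannot be distinguished
from the state of rest by a given finite set of Fourier modes.

The extra functional in (c) is also needed for separation when $H_Q=E_\rho$. Let
$u$ be a weak solution driven by $\om\in\Om_0$, and let $p=P_\rho u$. Since
$p$ is continuous with values in $E_\rho$, the Galerkin method gives a weak
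solution $y\perp E_\rho$ of $y'=(1-P_\rho)F(p+y)$ with any initial value
orthogonal to $E_\rho$. Then $v=p+y$ has the same forced modes as $u$. It is a weak
solution driven by a path which differs from $\om$ by a Lipschitz function with
values in $H_Q$, and such a path is again typical.}
\end{remark}

\begin{remark}
{\rm Lemma~\ref{comp} rests on compactness, so Theorem~\ref{main} gives no rate of
convergence and no quantitative stability for the map $\Phi$. In this respect it
does not replace the estimates of \cite{CDS} in two dimensions. It does not imply
uniqueness of weak solutions or finite dimensionality of an attractor. The
existence of finitely many determining functionals for weak solutions of the
deterministic 3D equations is not settled by our method.}
\end{remark}

\end{document}
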